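\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\bd}{\partial}

\title{A short proof of the isoperimetric inequality for Hamming balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the vertex isoperimetric inequality of Jiang and Yehudayoff for Hamming balls. The proof is a single induction on the dimension, and it yields a stronger bound, valid for every radius and every subset. A separate argument gives a short proof of their local expansion theorem.
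\end{abstract}

\section{Introduction}

An isoperimetric inequality says that a set cannot have a small boundary unless the set or its complement is small. In a graph $G$, the \emph{vertex boundary} $\bd_G \A$ of a vertex set $\A$ consists of the vertices outside $\A$ that are adjacent to a vertex of $\A$. For the hypercube $Q_n$, whose vertices are the subsets of $[n]$ and whose edges join sets differing in one element, the smallest boundary for each size was determined by Harper~\cite{Harper}.

This paper is about the \emph{Hamming ball} $B_n(R)$, the subgraph of $Q_n$ induced by the family $\B_n(R)$ of sets with at most $R$ elements. Jiang and Yehudayoff proved the following.

\begin{theorem}[Isoperimetric inequality for Hamming balls {\cite[Theorem~1]{JY}}] \label{thm:JY}
  Let $\rho \in (0,1/2)$, let $n$ be sufficiently large in terms of $\rho$, and let $R \le n/2$. If $\A \subseteq \B_n(R)$ and both $\A$ and $\B_n(R) \setminus \A$ have at least $\abs{\B_n(\floor{\rho n})}$ members, then
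  \[
    \abs{\bd_{B_n(R)}\A} \ge \frac{\rho^{3/2}}{18\sqrt{n}} \min\left(\abs{\A}, \abs{\B_n(R)\setminus\A}\right).
  \]
\end{theorem}

We prove a stronger statement, which has no restriction on the size of $\A$ and is better suited to induction.

\begin{theorem} \label{thm:ball}
  For all integers $n \ge 1$ and $0 \le R \le n$, and every $\A \subseteq \B_n(R)$ of size $\alpha\abs{\B_n(R)}$,
  \[
    \abs{\bd_{B_n(R)}\A} \ge \frac{\sqrt{R+1}}{2n}\,\alpha(1-\alpha)\abs{\B_n(R)}.
  \]
\end{theorem}

Theorem~\ref{thm:ball} gives Theorem~\ref{thm:JY} for every $n \ge 1$, with $\sqrt{\rho}/4$ in place of $\rho^{3/2}/18$. The order $\sqrt{R}/n$ cannot be improved for $R \le n/2$, and hence neither can the order $\sqrt{\rho}$.

\begin{proposition} \label{prop:sharp}
  For every even $n$ and every odd $R \le n/2$, some $\M \subseteq \B_n(R)$ satisfies
  \[
    \tfrac14\abs{\B_n(R)} \le \abs{\M} \le \tfrac12\abs{\B_n(R)}
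    \quad\text{and}\quad
    \abs{\bd_{B_n(R)}\M} \le O\big(\sqrt{R}/n\big)\abs{\B_n(R)}.
  \]
\end{proposition}

The only earlier proof of Theorem~\ref{thm:JY} that we know is the original one. It cuts the ball into the layers $\cS_n(r) := \{X \subseteq [n] : \abs{X} = r\}$, and runs a case analysis on the distribution of $\A$ among the layers. Its main input is the next theorem, which is proved in \cite{JY} by comparing the roots of several quadratics and expanding two large polynomials.

\begin{theorem}[Local expansion {\cite[Theorem~4]{JY}}] \label{thm:local}
  Let $n = r+s$ with integers $r, s \ge 1$. If $\A \subseteq \cS_n(r)$ has size $\alpha\binom{n}{r}$, then
  \[
    \abs{\bd_{Q_n}\A} \ge \left(\frac{r}{s+1} + \frac{s}{r+1}\right)\abs{\A} + \sqrt{\frac{n}{rs}}\,\alpha(1-\alpha)\binom{n}{r}.
  \]
\end{theorem}

Our proof of Theorem~\ref{thm:ball} needs neither local expansion nor the case analysis. We cut the ball along a coordinate, so that the two pieces are again balls. A uniformly random vertex of one piece can be joined to a uniformly random vertex of the other by a walk with at most two steps. If $\A$ has different densities in the two pieces, then this walk often meets the boundary of $\A$. The resulting estimate is just what the induction needs.

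Section~\ref{sec:ball} contains the entire proof of Theorems~\ref{thm:JY} and~\ref{thm:ball}. Since Theorem~\ref{thm:local} is of interest in itself, we also give a short proof of it, with the same constant, in Section~\ref{sec:local}. Proposition~\ref{prop:sharp} is proved in Section~\ref{sec:sharp}.

Several ideas come from earlier work. Induction on the dimension with the profile $\alpha(1-\alpha)$ was used by Talagrand~\cite{Talagrand} for the hypercube, and by Christofides, Ellis and Keevash~\cite{CEK} for the hypercube and for a single layer; their argument for the hypercube is the closest model for ours. Choosing the coordinate by the pigeonhole principle is an idea from \cite{JY}, although we apply it to the boundary of $\A$ rather than to $\A$. Couplings between the two pieces were used to prove edge expansion and functional inequalities by Feder and Mihail~\cite{FM}, Jerrum and Son~\cite{JS}, and Hermon and Salez~\cite{HS}, and our Lemma~\ref{lem:coupling} is an instance of the stochastic covering property of Pemantle and Peres~\cite{PP}. The proofs below do not rely on any result of these papers.

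\section{Isoperimetric inequality for Hamming balls} \label{sec:ball}

The \emph{density} of a subfamily of a ball or a layer is the proportion of the ball or layer that it occupies. Put $f(t) := t(1-t)$. If $p, \alpha_0, \alpha_1 \in [0,1]$ and $\alpha = (1-p)\alpha_0 + p\alpha_1$, then
\begin{equation} \label{eqn:variance}
  f(\alpha) = y + w, \quad\text{where } y := (1-p)f(\alpha_0) + pf(\alpha_1) \text{ and } w := p(1-p)(\alpha_1-\alpha_0)^2.
\end{equation}
We use this identity together with the bound $f \le 1/4$ and the inequality
\begin{equation} \label{eqn:square}
  (y+w)^2 = y^2 + (2y+w)w \le y^2 + w/2, \quad\text{for } y, w \ge 0 \text{ with } y + w \le 1/4.
\end{equation}

The following lemma supplies the short walks.

\begin{lemma} \label{lem:coupling}
  For $1 \le R \le n$, there is a random pair $(X,Y)$ such that $X$ is uniform in $\B_{n-1}(R)$, $Y$ is uniform in $\B_{n-1}(R-1)$, and always $Y \subseteq X$ and $\abs{X \setminus Y} \le 1$.
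\end{lemma}

\begin{proof}
  Set $b_j := \abs{\B_{n-1}(j)}$ and $b_{-1} := 0$. For $0 \le j \le n-1$, the ratio $b_{j-1}/b_j$ is the average of the increasing numbers $\binom{n-1}{i-1}/\binom{n-1}{i} = i/(n-i)$ over $0 \le i \le j$, with weights $\binom{n-1}{i}$. Also $b_{n-1}/b_n = 1$. So the ratio is nondecreasing for $0 \le j \le n$, as is also observed in \cite[Lemma~6]{JY}. Therefore
  \[
    \frac{b_j}{b_R} \le \frac{b_j}{b_{R-1}} \le \frac{b_{j+1}}{b_R}, \quad\text{for } 0 \le j \le R-1.
  \]
  Pick $\theta \in (0,1)$ uniformly at random, and let $k$ and $\ell$ be the least integers with $b_k/b_R \ge \theta$ and $b_\ell/b_{R-1} \ge \theta$. The display gives $\ell \le k \le \ell+1$. Moreover $k$ and $\ell$ are distributed as the sizes of uniform members of $\B_{n-1}(R)$ and $\B_{n-1}(R-1)$. Let $X$ and $Y$ consist of the first $k$ and the first $\ell$ elements in an independent uniformly random ordering of $[n-1]$.
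\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
  Write $\V := \B_n(R)$, $\D := \bd_{B_n(R)}\A$ and $\beta := \abs{\D}/\abs{\V}$. We prove
  \begin{equation} \label{eqn:goal}
    f(\alpha) \le \frac{2n}{\sqrt{R+1}}\,\beta
  \end{equation}
  for all $0 \le R \le n$, by induction on $n$. If $R = 0$, and in particular if $n = 0$, then $\V$ has one member and $f(\alpha) = 0$. So assume $1 \le R \le n$.

  Every member of $\D$ has at most $R$ elements, so some element of $[n]$ lies in at most $\frac{R}{n}\abs{\D}$ members of $\D$. Relabel so that this element is $n$. The \emph{sections} of a family $\F \subseteq \V$ are
  \[
    \F_0 := \{X \subseteq [n-1] : X \in \F\}
    \quad\text{and}\quad
    \F_1 := \{X \subseteq [n-1] : X \cup \{n\} \in \F\}.
  \]
  Thus $\V_0 = \B_{n-1}(R)$ and $\V_1 = \B_{n-1}(R-1)$. Set
  \[
    p := \abs{\V_1}/\abs{\V}, \qquad \alpha_j := \abs{\A_j}/\abs{\V_j}, \qquad \beta_j := \abs{\D_j}/\abs{\V},
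  \]
  so that $\alpha = (1-p)\alpha_0 + p\alpha_1$, $\beta = \beta_0 + \beta_1$ and $\beta_1 \le R\beta/n$. We estimate the two terms $y$ and $w$ of \eqref{eqn:variance}.

  \begin{claim} \label{claim:y}
    $y^2 \le 4n(n-1)\beta^2/(R+1)$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:y}]
    The boundary of $\A_j$ in the ball $\V_j$ is contained in $\D_j$. If $R < n$, then the induction hypothesis and the Cauchy--Schwarz inequality give
    \[
      y^2 \le 4(n-1)^2\left(\frac{\beta_0}{\sqrt{R+1}} + \frac{\beta_1}{\sqrt{R}}\right)^2
      \le 4(n-1)^2\beta\left(\frac{\beta_0}{R+1} + \frac{\beta_1}{R}\right)
      = \frac{4(n-1)^2}{R+1}\,\beta\left(\beta + \frac{\beta_1}{R}\right).
    \]
    If $R = n$, then $\V_0 = \V_1 = \B_{n-1}(n-1)$, and the induction hypothesis gives $y^2 \le 4(n-1)^2\beta^2/n$. In both cases $y^2 \le 4(n-1)^2(1+1/n)\beta^2/(R+1)$, and $(n-1)(1+1/n) \le n$.
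  \end{proof}

  \begin{claim} \label{claim:w}
    $w \le 8n\beta^2/(R+1)$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:w}]
    Take $(X,Y)$ from Lemma~\ref{lem:coupling}. In the sequence $X,\ Y,\ Y \cup \{n\}$ of vertices of $B_n(R)$, consecutive terms are equal or adjacent. So if exactly one of the two ends belongs to $\A$, then one of the three terms belongs to $\D$. The ends belong to $\A$ with probabilities $\alpha_0$ and $\alpha_1$, and hence
    \[
      \abs{\alpha_1 - \alpha_0} \le \frac{\abs{\D_0}}{\abs{\V_0}} + \frac{\abs{\D_0}}{\abs{\V_1}} + \frac{\abs{\D_1}}{\abs{\V_1}} \le \frac{2\abs{\D}}{\abs{\V_1}}.
    \]
    Since $\abs{\V_0} - \abs{\V_1} = \binom{n-1}{R} = \frac{n-R}{R}\binom{n-1}{R-1} \le \frac{n-R}{R}\abs{\V_1}$, we have $\abs{\V_0}/\abs{\V_1} \le n/R$. Therefore
    \[
      w \le \frac{\abs{\V_0}\abs{\V_1}}{\abs{\V}^2}\cdot\frac{4\abs{\D}^2}{\abs{\V_1}^2} \le \frac{4n}{R}\,\beta^2 \le \frac{8n}{R+1}\,\beta^2. \qedhere
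    \]
  \end{proof}

  Combining \eqref{eqn:variance}, \eqref{eqn:square} and the two claims, we obtain \eqref{eqn:goal}:
  \[
    f(\alpha)^2 \le y^2 + \frac{w}{2} \le \frac{4n(n-1) + 4n}{R+1}\,\beta^2 = \frac{4n^2}{R+1}\,\beta^2. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JY}]
  The hypothesis forces $R \ge \floor{\rho n}$, and so $R + 1 > \rho n$. Because $\alpha(1-\alpha) \ge \frac12\min(\alpha, 1-\alpha)$, Theorem~\ref{thm:ball} yields
  \[
    \abs{\bd_{B_n(R)}\A} \ge \frac{\sqrt{\rho}}{4\sqrt{n}}\min\left(\abs{\A}, \abs{\B_n(R)\setminus\A}\right).
  \]
  Finally, $\sqrt{\rho}/4 \ge \rho^{3/2}/18$.
\end{proof}

\section{Local expansion estimate} \label{sec:local}

For $\A \subseteq \cS_n(r)$ with $0 < r < n$, the \emph{lower shadow} $\bd^-\A$ and the \emph{upper shadow} $\bd^+\A$ are the parts of $\bd_{Q_n}\A$ in $\cS_n(r-1)$ and in $\cS_n(r+1)$. Each shadow is at least as dense as $\A$, because deleting a random element from a uniform $r$-set, or adding one to it, produces a uniform member of the adjacent layer.

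We deduce Theorem~\ref{thm:local} from a quadratic inequality for the two gains in density. Here we average over the coordinate instead of choosing it.

\begin{lemma} \label{lem:quadratic}
  Let $n = r + s \ge 3$ with integers $r, s \ge 1$, and let $\A \subseteq \cS_n(r)$. If $\A$, $\bd^-\A$ and $\bd^+\A$ have densities $\alpha$, $\alpha + d$ and $\alpha + u$, then
  \[
    2f(\alpha)^2 \le mT, \quad\text{where } m := \min(d,u) \text{ and } T := (r-1)d + (s-1)u.
  \]
\end{lemma}

\begin{proof}
  We use induction on $n$, and may assume $0 < \alpha < 1$. If $r = 1$, then $d = 1-\alpha$, and the upper shadow misses exactly $\binom{n - \alpha n}{2}$ pairs, so that $u = \frac{n}{n-1}f(\alpha) \le d$. Hence $mT = \frac{(n-2)n^2}{(n-1)^2}f(\alpha)^2 \ge 2f(\alpha)^2$. The case $s = 1$ follows by taking complements of sets. These cases cover $n = 3$. Now let $r, s \ge 2$.

  \paragraph{Notation.}
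  Put $p := r/n$ and $q := s/n$. Choose $i \in [n]$ uniformly at random, and form sections as in Section~\ref{sec:ball}, with $i$ in the role of the element $n$. For $j \in \{0,1\}$, let $\alpha_j$, $\alpha_j + d_j$ and $\alpha_j + u_j$ be the densities of $\A_j$, $(\bd^-\A)_j$ and $(\bd^+\A)_j$ in their layers of the cube on $[n] \setminus \{i\}$. Then $\alpha = q\alpha_0 + p\alpha_1$, and we define $y$ and $w$ by \eqref{eqn:variance}. By double counting, each section of a family in a layer has the same expected density as the family. Thus
  \[
    \E\alpha_j = \alpha, \qquad \E d_j = d, \qquad \E u_j = u.
  \]
  The sections of the shadows contain the shadows of the sections, so $d_j, u_j \ge 0$.

  \paragraph{Estimate of $\E y$.}
  The same containments and the induction hypothesis give
  \begin{align*}
    2f(\alpha_0)^2 &\le \min(d_0,u_0)\big((r-1)d_0 + (s-2)u_0\big), \\
    2f(\alpha_1)^2 &\le \min(d_1,u_1)\big((r-2)d_1 + (s-1)u_1\big).
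  \end{align*}
  Since $\E\min(d_j,u_j) \le m$, the Cauchy--Schwarz inequality shows that $2(\E f(\alpha_0))^2 \le m(T-u)$ and $2(\E f(\alpha_1))^2 \le m(T-d)$. By convexity of the square,
  \begin{equation} \label{eqn:Ey}
    2(\E y)^2 \le qm(T-u) + pm(T-d) = m(T - pd - qu).
  \end{equation}

  \paragraph{Estimate of $\E w$.}
  Let $x := \alpha_1 - \alpha_0$, with positive and negative parts $x_+$ and $x_-$. As $\A_1 \subseteq (\bd^-\A)_0$, we have $x \le d_0$. It also follows that both sections of $\bd^-\A$ have density at least $\alpha_1$, so $qx = \alpha_1 - \alpha \le d$. In the same way, $\A_0 \subseteq (\bd^+\A)_1$ gives $-x \le u_1$ and $-px = \alpha_0 - \alpha \le u$. Now $\E x_+ \le d$ and $\E x_- \le u$. These two expectations are equal because $\E x = 0$, so both are at most $m$. Therefore
  \begin{equation} \label{eqn:Ew}
    \E w = \E\big[pq\,x^2\big] \le \E\big[pd\,x_+ + qu\,x_-\big] \le m(pd + qu).
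  \end{equation}

  Since $f(\alpha) = \E y + \E w$, inequalities \eqref{eqn:square}, \eqref{eqn:Ey} and \eqref{eqn:Ew} give $2f(\alpha)^2 \le 2(\E y)^2 + \E w \le mT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  Put $a := r/(s+1)$ and $b := s/(r+1)$, and let $d$, $u$, $m$ and $T$ be as above. Because $\abs{\bd_{Q_n}\A} = \big(a(\alpha+d) + b(\alpha+u)\big)\binom{n}{r}$, the theorem states that
  \[
    ad + bu \ge \sqrt{n/(rs)}\,f(\alpha).
  \]
  For $n = 2$, the only nontrivial case is $a = b = d = u = \alpha = 1/2$, where this holds. Let $n \ge 3$. By the Cauchy--Schwarz inequality, $a + b = \frac{r^2}{rs+r} + \frac{s^2}{rs+s} \ge \frac{n^2}{2rs+n}$. Thus $K := 2rs(a+b)/n$ satisfies
  \[
    \frac1K \le \frac1n + \frac1{2rs} \le \frac{1}{s+1} + \frac{1}{r(s+1)} = \frac{r+1}{r^2}\,a.
  \]
  Hence $Ka \ge r^2/(r+1) \ge r-1$, and by symmetry $Kb \ge s-1$. Using $ad + bu \ge (a+b)m$ and Lemma~\ref{lem:quadratic}, we conclude that
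  \[
    \frac{2rs}{n}(ad+bu)^2 \ge mK(ad+bu) \ge mT \ge 2f(\alpha)^2. \qedhere
  \]
\end{proof}

\section{Sharpness} \label{sec:sharp}

We use the half-space example of \cite{CEK, JY}. The parity of $R$ keeps its boundary out of the top layer of the ball.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
  Let $H := [n/2]$. Let $\M$ and $\Z$ consist of the sets $X \in \B_n(R)$ for which $\abs{X \cap H} - \abs{X \setminus H}$ is positive and zero, respectively. This difference changes by one along each edge, so $\bd_{B_n(R)}\M \subseteq \Z$. Every member of $\Z$ has even size $r \le R-1$, and for such $r$,
  \begin{equation} \label{eqn:next-layer}
    \binom{n}{r} \le \frac{2(r+1)}{n}\binom{n}{r+1} \le \binom{n}{r+1}.
  \end{equation}
  So $\Z$ has density at most $1/2$. By the symmetry between $H$ and its complement, $\M$ has density between $1/4$ and $1/2$. From $\binom{2k}{k} = \Theta(4^k/\sqrt{k+1})$ and \eqref{eqn:next-layer} we get
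  \[
    \abs{\Z \cap \cS_n(r)} = \binom{n/2}{r/2}^2
    = \frac{\binom{r}{r/2}\binom{n-r}{(n-r)/2}}{\binom{n}{n/2}}\binom{n}{r}
    \le O\left(\frac{1}{\sqrt{r+1}}\right)\binom{n}{r}
    \le O\left(\frac{\sqrt{R}}{n}\right)\binom{n}{r+1}.
  \]
  Summing over even $r \le R-1$ completes the proof.
\end{proof}

If $\rho$ is fixed and $R/n \to \min(2\rho, 1/2)$, then $\abs{\B_n(\floor{\rho n})} = o(\abs{\B_n(R)})$. So for large $n$ the family $\M$ satisfies the hypothesis of Theorem~\ref{thm:JY}, while its boundary has size $O(\sqrt{\rho/n})\abs{\M}$.

\end{document}
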